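\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\rr}{\mathbb R}
\newcommand{\bs}{\mathbb S}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\dl}{\delta}
\newcommand{\tht}{\theta}
\newcommand{\lmd}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\kp}{\kappa}
\newcommand{\vr}{\varrho}
\newcommand{\ey}{\frac12}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

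\title[Positive energy solutions under arbitrary anisotropy]{Hyperbolic and bi-hyperbolic solutions under arbitrary anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Marchal's theorem and the Maderna--Venturelli theorem on hyperbolic motions hold for the $N$-body problem in every smooth normed space of finite dimension at least two. For the anisotropic Kepler problem with an arbitrary positive homogeneous potential, we determine the exponent above which every point emits a hyperbolic solution in every direction, and we show that below it some of these solutions do not exist. Finally, in every dimension we construct bi-hyperbolic solutions between any two non-antipodal directions when $\al>1$ and $U_{\min}/U_{\max}>\sin^2(\pi\al/2)$, where $-\al$ is the degree of the potential. This constant is optimal for $\al\le3/2$.
\end{abstract}

\maketitle

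\section{Introduction}

Fix $d\ge2$ and $\al\in(0,2)$, and let $\bs$ be the unit sphere of $\rr^d$. We consider two systems. The first is the \emph{anisotropic Kepler problem}
\begin{equation}\label{eq;kepler}
\ddot x=\nabla U(x),\qquad U(x)=|x|^{-\al}U(x/|x|),\quad U|_{\bs}\in C^2(\bs,(0,\infty)).
\end{equation}
We write $U_{\min},U_{\max}$ for the extreme values of $U|_\bs$ and set
$$\mu=U_{\min}/U_{\max}.$$
The second is the \emph{$N$-body problem in a normed space},
\begin{equation}\label{eq;Nbody}
m_i\ddot x_i=\nabla_{x_i}U(x),\qquad U(x)=\sum_{1\le i<j\le N}\frac{m_im_j}{\|x_i-x_j\|^{\al}},
\end{equation}
where $m_i>0$, $x_i\in\rr^d$, and $\|\cdot\|$ is any norm that is $C^2$ away from the origin. For configurations of \eqref{eq;Nbody} we put $|x|^2=\sum m_i|x_i|^2$. In both systems a \emph{collision} is a point where $U=\infty$, and the energy is $h=\ey|\dot x|^2-U(x)$.

A solution with energy $h>0$ is \textbf{hyperbolic} with direction $s^+$ if $x(t)=\sqrt{2h}\,ts^++o(t)$ as $t\to+\infty$, where $s^+$ is a collision-free unit vector. It is \textbf{bi-hyperbolic} with directions $s^\pm$ if it is defined on $\rr$ and
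$$x(t)=\sqrt{2h}\,|t|s^\pm+o(|t|)\quad\text{as }t\to\pm\infty.$$
Yu \cite{Yu25} raised the following two questions for \eqref{eq;kepler}.
\begin{enumerate}
\item[(Q1):] \emph{Can one prescribe the energy, the initial configuration and the direction of a hyperbolic solution?}
\item[(Q2):] \emph{Can one prescribe the energy and both directions of a bi-hyperbolic solution?}
\end{enumerate}

For the Euclidean $N$-body problem, (Q1) was settled by Maderna and Venturelli \cite{MV20}; other proofs and other exponents are found in \cite{LYZ,PT24,Yu24}. All of these minimize the action
$$\A(x;t_1,t_2)=\int_{t_1}^{t_2}\ey|\dot x|^2+U(x)\,dt.$$

\begin{dfn}
A path $x\in H^1([t_1,t_2])$ of finite action is a \textbf{local minimizer} if it minimizes $\A$ among $H^1$-close paths with the same ends. It is \textbf{collision-free} if it has no collision in $(t_1,t_2)$.
\end{dfn}

The essential input is Marchal's theorem that minimizers are collision-free \cite{Mc02,C02,FT04}. Its proof averages the action over a round circle or sphere of perturbations. It extends to potentials with a suitable rotational symmetry \cite{BFT08}. Yu \cite{Yu25} answered (Q1) for such potentials in \eqref{eq;kepler}, and for Gutzwiller's potentials $\langle x,Mx\rangle^{-\al/2}$. For general potentials minimizers may collide \cite{BTV14,Mont18}.

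Our first result shows that rotational symmetry is not needed: convexity suffices, for any number of bodies.

\begin{thm}\label{thm;Nbody}
Consider \eqref{eq;Nbody} with arbitrary $N$, masses and norm.
\begin{enumerate}
\item[(a).] Every local minimizer is collision-free.
\item[(b).] For every $h>0$, every configuration $x_0$ and every collision-free unit vector $s^+$, there is a hyperbolic solution on $(0,\infty)$ with energy $h$, direction $s^+$ and $x(0^+)=x_0$.
\end{enumerate}
\end{thm}

Without convexity, a colliding minimizer does not by itself decide (Q1), because a non-minimizing solution might exist. We show that nevertheless the two properties have the same threshold. Put $w=\sqrt{2U}$ on $\bs$.

\begin{dfn}\label{dfn;short}
Let $k>0$. A pair $(p,q)\in\bs\times\bs$ is \textbf{$k$-short} if there is a Lipschitz path $(\vr,\sg):[0,1]\to(0,\infty)\times\bs$ with $\sg(0)=p$, $\sg(1)=q$ and
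$$\E_k(\vr,\sg):=\int_0^1w(\sg)\sqrt{\vr'^2+k^2\vr^2|\sg'|^2}\,du-w(p)\vr(0)-w(q)\vr(1)<0.$$
Set $\kp_0=\sup\{k\in(0,1]:\text{every pair is $k$-short}\}$ and $\al_0=2(1-\kp_0)$.
\end{dfn}

The number $\al_0$ depends only on $U|_\bs$. For $k=1-\al/2$, shortness says that some detour beats the path along the rays $p$ and $q$ through the origin, in the zero energy Jacobi metric. For two non-degenerate global minima of $U|_\bs$, this dichotomy and its critical exponent were studied by Barutello, Terracini and Verzini \cite{BTV13,BTV14}.

\begin{thm}\label{thm;Q1}
Consider \eqref{eq;kepler} with an arbitrary $U|_\bs$.
\begin{enumerate}
\item[(a).] All local minimizers are collision-free if and only if $\al>\al_0$.
\item[(b).] If $\al>\al_0$, then for all $h>0$, $x_0\in\rr^d$ and $s^+\in\bs$ there is a hyperbolic solution with energy $h$ and direction $s^+$ starting at $x_0$.
\item[(c).] If $\al<\al_0$, there are $p,q\in\bs$ and $\ep>0$ such that no hyperbolic solution with energy $h$ and direction $q$ starts at $r_0p$ when $0<hr_0^\al<\ep$.
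\item[(d).] If $\mu>\cos^2(\pi\al/4)$, then $\al>\al_0$. For every $\mu<\cos^2(\pi\al/4)$ there is a smooth even $U|_\bs$ with this ratio and with $\al<\al_0$.
\end{enumerate}
\end{thm}

\begin{rem}
For the Newtonian exponent $\al=1$, the answer to (Q1) is therefore positive whenever $U_{\max}<2U_{\min}$, and the factor $2$ is optimal. Parts (c) and (d) also show that convexity cannot be dropped from Theorem \ref{thm;Nbody}, even for $N=2$.
\end{rem}

Much less is known about (Q2). The results of \cite{Yu25} are confined to the plane, where one can minimize in a homotopy class. They cover some pairs of directions for Gutzwiller's potentials, and potentials with non-degenerate minima when $\al$ is close enough to $2$. Min-max methods have been applied to strong forces \cite{FT00} and to the spatial problem with isotropic centres \cite{BBD18}. The next theorem needs no symmetry or non-degeneracy and holds in all dimensions. Here $\dist$ is the spherical distance.

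\begin{thm}\label{thm;Q2}
Consider \eqref{eq;kepler} and let $h>0$.
\begin{enumerate}
\item[(a).] If $\al>1$ and $\mu>\sin^2(\pi\al/2)$, then any $s^\pm\in\bs$ with $s^+\ne-s^-$ are the directions of a bi-hyperbolic solution with energy $h$.
\item[(b).] If $\al=1$ and $\dl=\mu^{-1}-1>0$, such a solution exists whenever
$$4\sqrt\dl\,\arsinh(\dl^{-1/2})+4\arctan\sqrt{2\dl}<\dist(s^-,s^+)<\pi.$$
\item[(c).] If $1\le\al\le3/2$, then for every $\mu<\sin^2(\pi\al/2)$ there are a smooth $U|_\bs$ with this ratio and an open cap $O\subset\bs$ such that no bi-hyperbolic solution has both directions in $O$.
\end{enumerate}
\end{thm}

\begin{rem}
Every $U|_\bs$ satisfies the hypothesis of (a) once $\al>2-\frac2\pi\arcsin\sqrt\mu$. Kepler hyperbolas realize all pairs with $0<\dist(s^-,s^+)<\pi$. By (c), an arbitrarily $C^0$-small anisotropy can forbid an open set of these pairs. By (b), it can do so only near $s^+=s^-$.
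\end{rem}

\begin{rem}
We do not solve (Q2) for the $N$-body problem; see \cite{DMMY20} for partial results and \cite{LY26} for planar strong forces. We also leave open (Q1) at the single exponent $\al=\al_0$, and the optimality of Theorem \ref{thm;Q2}(a) for $\al>3/2$.
\end{rem}

Throughout the paper
$$\kp=1-\frac\al2,\qquad \bt=\frac2{2+\al},\qquad \tht=\arcsin\sqrt\mu=\arcsin\frac{w_{\min}}{w_{\max}}.$$

\section{Monotonicity along positive energy solutions}

Let $x=rs$, with $s\in\bs$, be a solution of \eqref{eq;kepler} with energy $h>0$. We use McGehee's time $d\tau=r^{-1-\al/2}dt$, denote $d/d\tau$ by a prime, and set
$$V=r^{\al/2}\dot r,\qquad P=|s'|,\qquad H=hr^\al,\qquad G=V^2-2H.$$
The function $-G/2$ is the function $\Gamma$ of \cite{Yu25}, and the two lemmas below are variants of the estimates in Section 2 there.

\begin{lem}\label{lem;mono}
We have $\frac{d^2}{dt^2}r^2\ge4h$ and
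$$G=w(s)^2-P^2,\qquad H'=\al HV,\qquad V'=\al H+\kp P^2,\qquad G'=2\kp VP^2.$$
\end{lem}

\begin{proof}
The first identity is conservation of energy, and the second follows from $r'=rV$. By homogeneity,
$$\frac d{dt}(r\dot r)=|\dot x|^2-\al U=\kp|\dot x|^2+\al h\ge2h.$$
Differentiating $V=r^{-\kp}\,r\dot r$ gives the third identity. The fourth follows from the second and third.
\end{proof}

Thus $G$ decreases while $r$ decreases, and increases while $r$ increases.

\begin{lem}\label{lem;peri}
If $\dot r(0)=0$ and $r(0)=\rho>0$, then $x$ extends to a bi-hyperbolic solution. With a constant $C$ independent of $x$,
\begin{gather}
|\dot x(t)-\dot x(0)|\le C\rho^{-\al}\qquad(t\in\rr),\label{eq;straight}\\
|s(\pm t_2)-s(\pm t_1)|\le C\sqrt{1+\rho^\al}\;t_1^{-\al/2}\qquad(0<t_1<t_2).\label{eq;tail}
\end{gather}
\end{lem}

\begin{proof}
By Lemma \ref{lem;mono}, $r^2\ge\rho^2+2ht^2$, so the solution is global. Integrating $|\ddot x|\le Cr^{-\al-1}$ gives \eqref{eq;straight} and shows that $\dot x$ has limits at $\pm\infty$, necessarily of norm $\sqrt{2h}$. Since $G\ge G(0)=-2h\rho^\al$, we have $P^2\le w_{\max}^2+2h\rho^\al$. Integrating $|\dot s|=Pr^{-1-\al/2}$ gives \eqref{eq;tail}.
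\end{proof}

\section{Existence and non-existence of hyperbolic solutions}\label{sec;Q1}

For $h\ge0$ let $\A_h=\A+h(t_2-t_1)$, and let
$$\ell_h(x)=\int\sqrt{2h+2U(x)}\,|\dot x|\,dt$$
be the Jacobi length. Then $\ell_h\le\A_h$, with equality for the parametrization of energy $h$.

For $h>0$, let $\phi_h(p,q)$ be the infimum of $\A_h$ over paths from $p$ to $q$ of any duration. It is finite in both systems. Indeed, the collision-free configurations form a connected open set, and one can leave a collision $p$ along $p+t^\bt\xi$ with $\xi$ collision-free. For $p\ne q$ the infimum is attained, by the direct method (see \cite[Lemma 3.1]{Yu25}). We call the resulting paths \emph{free-time minimizers}. Away from collisions they are solutions with energy $h$.

\begin{prop}\label{prop;rays}
In either system, if all local minimizers are collision-free, then \textup{(Q1)} has a positive answer for all $h>0$, $x_0$ and $s^+$.
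\end{prop}

This principle is known \cite{LYZ,Yu24,Yu25}. We give a short dyadic proof, in the spirit of \cite{LYZ}, that covers both systems.

\begin{proof}
Let $O$ be a closed cap of the unit sphere, centred at $s^+$, on which $U$ is bounded. Put $\eta=\min(\al,1/2)$. Going from $x_0$ to $u$ and then radially, we find
$$\phi_h(x_0,Ru)\le\sqrt{2h}\,R+CR^{1-\eta}\qquad(u\in O,\ R\ge1).$$
Let $\gm_n:[0,T_n]\to\rr^d$ or $(\rr^d)^N$ be a free-time minimizer from $x_0$ to $2^ns^+$. Fix a large $j_0$. For $j_0\le j<n$, let $t_j$ be the first time at which $|\gm_n|=2^j$, and let $t_n=T_n$. Write $\gm_n(t_j)=2^ju_j$.

Suppose $u_j\in O$. Since $2ht_j\le\int_0^{t_j}|\dot\gm_n|^2dt=\phi_h(x_0,2^ju_j)$, we have $t_j\le C2^j$ and
$$\int_0^{t_j}|\dot\gm_n-\sqrt{2h}\,u_j|^2dt\le2\phi_h(x_0,2^ju_j)-2\sqrt{2h}\,(2^j-|x_0|)\le C2^{j(1-\eta)}.$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq;dyadic}
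|\gm_n(t)-\sqrt{2h}\,tu_j|\le C2^{j(1-\eta/2)}\qquad(0\le t\le t_j).
\end{equation}
Taking $t=t_j$ gives $\sqrt{2h}\,t_j=2^j(1+O(2^{-j\eta/2}))$. For $j>j_0$, taking $t=t_{j-1}$ gives $|u_{j-1}-u_j|\le C2^{-j\eta/2}$. The constants do not depend on $n$, $j$ or $j_0$.

Now $u_n=s^+$. If $j_0$ is large enough, downward induction shows that $u_j\in O$ and $|u_j-s^+|\le C2^{-j\eta/2}$ for all $j\ge j_0$. Hence $T_n\to\infty$, the paths $\gm_n$ are bounded in $H^1_{loc}$, and by \eqref{eq;dyadic}
$$|\gm_n(t)-\sqrt{2h}\,ts^+|\le C(1+t)^{1-\eta/2}\qquad(0\le t\le T_n).$$
A subsequence converges, weakly in $H^1_{loc}$ and locally uniformly, to a path $\gm$ with the same bound and locally finite action.

For almost every $T$ the point $\gm(T)$ is not a collision, so $\phi_h(x_0,\cdot)$ is continuous there. Lower semicontinuity then gives $\A_h(\gm;0,T)\le\phi_h(x_0,\gm(T))$. Thus $\gm$ is a free-time minimizer on arbitrarily long intervals, and it is the required solution.
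\end{proof}

Part (b) of Theorems \ref{thm;Nbody} and \ref{thm;Q1} therefore follows from part (a), which is proved in Section \ref{sec;coll}. For the converse we show that any hyperbolic solution starting near the origin produces a shortcut, whether or not it minimizes.

\begin{proof}[Proof of Theorem \ref{thm;Q1}(c)]
Here $\kp>\kp_0$. Choose $k\in(\kp_0,\kp)$ and a pair $(p,q)$ that is not $k$-short. Suppose a hyperbolic solution with direction $q$ starts at $r_0p$, and let $H_0=hr_0^\al\le1$.

Since $r$ grows linearly in $t$, the time $\tau$ runs over a bounded interval $[0,\tau_*)$. The minimum of $G$ is attained where $r$ is least. Hence
$$G\ge-2H_0,\qquad P^2\le w_{\max}^2+2.$$
In particular $s$ extends to a Lipschitz curve on $[0,\tau_*]$ from $p$ to $q$.

The set $I=\{G\le0\}$ is an interval, possibly empty. On $I$ we have $P\ge w_{\min}$, so $V'\ge\kp w_{\min}^2$ and $\int_I|V|\,d\tau\ge\kp w_{\min}^2|I|^2/4$. On the other hand, $|G'|\ge2\kp w_{\min}^2|V|$ on $I$, and the total variation of $G$ on $I$ is at most $4H_0$. Therefore
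\begin{equation}\label{eq;middle}
|I|\le C\sqrt{H_0}.
\end{equation}

Define $\nu=\sgn(V)\sqrt{\max(G,0)}$. It is continuous, since $G<0$ where $V=0$, and it satisfies $|\nu|\le w(s)$. Outside $I$,
$$\nu^2+P^2=w^2,\qquad \nu'=\kp P^2\,V/\nu\ge\kp P^2.$$
So $\nu$ is non-decreasing and absolutely continuous. Let $\vr$ solve $\vr'=\kp\nu\vr$ with $\min\vr=1$. Then $\vr=1$ on $I$.

We estimate the integrand of $\E_k(\vr,s)$. Put $c=(\kp^2-k^2)/(2\kp)$. Outside $I$ the integrand is
$$w\vr\sqrt{\kp^2w^2-(\kp^2-k^2)P^2}\le\kp\vr w^2-c\vr P^2\le(\nu\vr)'-cP^2.$$
On $I$ it equals $kwP$, which is bounded, while $(\nu\vr)'=0$. Integrating, and using \eqref{eq;middle} and $\nu(\tau_*)\le w(q)$, we obtain
\begin{equation}\label{eq;Ek}
\E_k(\vr,s)\le-\big(w(p)+\nu(0)\big)-c\int_{[0,\tau_*]\setminus I}P^2\,d\tau+C\sqrt{H_0}.
\end{equation}

The first two terms are non-positive. If $\nu(0)\ge-w_{\min}/2$, the first is at most $-w_{\min}/2$. Otherwise $V(0)<0$, and $G$ decreases from a value above $w_{\min}^2/4$ to $0$ while $r\le r_0$. During this time $|V|\le(w_{\max}^2+2)^{1/2}$, so $G'=2\kp VP^2$ gives
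$$\int_{[0,\tau_*]\setminus I}P^2\,d\tau\ge\frac{w_{\min}^2}{8\kp(w_{\max}^2+2)^{1/2}}.$$
In both cases the right side of \eqref{eq;Ek} is negative once $H_0$ is below a constant independent of the solution. Then $(p,q)$ is $k$-short, a contradiction.
\end{proof}

The following chord construction will be used twice. Let $\sg:[0,L]\to\bs$ have unit speed, and suppose $kL<\pi$. Then
\begin{equation}\label{eq;chord}
\vr(u)=\frac{\cos(kL/2)}{\cos(k(u-L/2))}\quad\text{satisfies}\quad\int_0^L\sqrt{\vr'^2+k^2\vr^2}\,du=2\sin\frac{kL}2,
\end{equation}
with $0<\vr\le1$ and $\vr(0)=\vr(L)=1$. The resulting critical length $2\tht/\kp$ already appears, for planar zero energy solutions, in \cite[Section 2]{BTV14}.

\begin{proof}[Proof of Theorem \ref{thm;Q1}(d)]
Join $p$ to $q$ by a great circle arc of length $L\le\pi$. By \eqref{eq;chord}, if $k\pi<2\tht$ then
$$\E_k\le2w_{\max}\sin(kL/2)-2w_{\min}<0.$$
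So $\kp_0\ge2\tht/\pi$. The inequality $\mu>\cos^2(\pi\al/4)$ is equivalent to $\kp<2\tht/\pi$, which proves the first claim.

Now suppose $\kp>2\tht/\pi$. Choose $k\in(2\tht/\pi,\kp)$ and define $\ep>0$ by $k(\pi-2\ep)=2\tht$. Fix $e\in\bs$. Let $U|_\bs$ be smooth and even, with values in $[\mu,1]$, equal to $\mu$ at $\pm e$ and to $1$ outside the $\ep$-caps about $\pm e$. Let $\varphi(s)$ be $\dist(s,e)$ truncated to the interval $[\ep,\pi-\ep]$, and put
$$g(s)=w_{\max}\sin\big(k(\varphi(s)-\pi/2)\big).$$
Then $g=\mp w_{\min}$ on the cap about $\pm e$, and $g^2+k^{-2}|\nabla g|^2\le w^2$. Along any Lipschitz path, the Cauchy--Schwarz inequality gives
$$(\vr\,g(\sg))'\le w(\sg)\sqrt{\vr'^2+k^2\vr^2|\sg'|^2}.$$
So $(e,-e)$ is not $k$-short. As $\E_k$ is non-decreasing in $k$, we get $\kp_0\le k<\kp$.
\end{proof}

\section{Bi-hyperbolic solutions in every dimension}

This section proves Theorem \ref{thm;Q2}(a) and (b). We use a min-max class of Bahri--Rabinowitz type \cite{BR89}, as in \cite{FT00,BBD18}. Collisions are excluded by a level estimate, a method used with pinching conditions for periodic solutions in \cite{DG88}. In our setting both the min-max level and the collision level diverge. To compare them, we build the test paths from the optimal collision path itself.

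Let $\Lambda_R$ be the set of $H^1$ paths $[0,1]\to\rr^d\setminus\{0\}$ from $Rs^-$ to $Rs^+$. A continuous map $f:S^{d-2}\to\Lambda_R$ induces a map $(\omega,u)\mapsto f_\omega(u)/|f_\omega(u)|$ from the suspension of $S^{d-2}$ to $\bs$. We call $f$ a \emph{sweep-out} if this map has non-zero degree. For $d=2$ a sweep-out is a pair of non-homotopic paths. The collision level is
$$m_R=\phi_h(0,Rs^-)+\phi_h(0,Rs^+).$$

\begin{lem}\label{lem;sweep}
Under the hypotheses of Theorem \ref{thm;Q2}(a) or (b), there is $\ep_0>0$ such that for all large $R$ some sweep-out consists of piecewise regular paths with $\ell_h\le m_R-\ep_0$.
\end{lem}

\begin{proof}
First, any $p,q\in\bs$ are joined by a family of curves $\sg_\omega$ in $\bs$, $\omega\in S^{d-2}$, of degree $\pm1$ and of lengths at most $2\pi-\dist(p,q)$. If $p\ne q$, take all circular arcs from $p$ to $q$. Stereographic projection from $q$ turns them into the rays from a point, which gives the degree. Each lies on a circle of length at most $2\pi$ whose remaining arc also joins $p$ and $q$, which gives the length bound. If $p=q$, follow all meridians to $-p$ and return along a fixed one.

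Let $\gm^\pm$ be free-time minimizers from $0$ to $Rs^\pm$. They do not return to $0$, so they are solutions for $t>0$. By Lemma \ref{lem;mono} their radii increase. Fix $\rho<R$, let $\rho p^\pm$ be the point of $\gm^\pm$ with radius $\rho$, and put $W=(w_{\max}^2+2h\rho^\al)^{1/2}$. Suppose $L_*$ satisfies
\begin{equation}\label{eq;Lstar}
2\pi-\dist(p^-,p^+)\le L_*<\frac2\kp\arcsin\frac{w_{\min}}W.
\end{equation}

The parts of $\gm^\pm$ in the ball $|x|\le\rho$ have total Jacobi length at least $2w_{\min}\rho^\kp/\kp$. Replace them by the paths $\rho\vr^{1/\kp}\sg_\omega$, where $\sg_\omega$ joins $p^-$ to $p^+$ and $\vr$ is given by \eqref{eq;chord} with $k=\kp$. In this ball $2h+2U\le W^2|x|^{-\al}$, so each new piece has Jacobi length at most $2W\rho^\kp\sin(\kp L_*/2)/\kp$. We obtain a sweep-out with
$$\ep_0=\frac{2\rho^\kp}\kp\Big(w_{\min}-W\sin\frac{\kp L_*}2\Big)>0.$$
It remains to satisfy \eqref{eq;Lstar} with $\rho$ and $L_*$ independent of $R$.

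\emph{Case (a).} The hypothesis says $\kp\pi<\tht$. Take $L_*=2\pi$ and $\rho$ small.

\emph{Case (b).} Along $\gm^\pm$ the function $V=(\log r)'$ is positive and increasing. Hence the collision occurs at $\tau=-\infty$, and $V'\ge\kp P^2$ shows that $P^2$ is integrable near $-\infty$. So $P\to0$ along a sequence. Since $G=w^2-P^2$ is non-decreasing, it follows that $G\ge w_{\min}^2$. Therefore
$$P^2\le\dl\,w_{\min}^2,\qquad V^2\ge w_{\min}^2(1+z),\quad\text{where }z=2H/w_{\min}^2.$$
Choose $\rho$ so that $z=\dl$ at radius $\rho$. Since $\al=1$, we have $z'=zV$, and
$$\dist(p^\pm,s^\pm)\le\int\frac PV\,\frac{dz}z\le\sqrt\dl\int_\dl^\infty\frac{dz}{z\sqrt{1+z}}=2\sqrt\dl\,\arsinh(\dl^{-1/2}).$$
Also $W^2=(1+2\dl)w_{\min}^2$, so the right side of \eqref{eq;Lstar} equals $2\pi-4\arctan\sqrt{2\dl}$. We may thus take
$$L_*=2\pi-\dist(s^-,s^+)+4\sqrt\dl\,\arsinh(\dl^{-1/2}).\qedhere$$
\end{proof}

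\begin{proof}[Proof of Theorem \ref{thm;Q2}(a) and (b)]
Choose $r_1>0$ with $2\phi_h(0,z)<\ep_0$ for $|z|\le r_1$. A path of $\Lambda_R$ through $z$ has $\ell_h\ge m_R-2\phi_h(0,z)$. Hence
\begin{equation}\label{eq;avoid}
\text{paths of $\Lambda_R$ with $\ell_h\le m_R-\ep_0$ stay in $\{|x|>r_1\}$.}
\end{equation}
Let $\chi\ge0$ be smooth, supported in $\{|x|<r_1\}$, and equal to $1$ near $0$. The metric
$$(2h+2U+\chi|x|^{-2})\,|dx|^2$$
is complete on $\rr^d\setminus\{0\}$. Its geodesic energy on $\Lambda_R$, the integral of the squared speed, therefore satisfies the Palais--Smale condition. Sweep-outs are preserved by deformations, so the min-max value $c_R^2$ of the energy over sweep-outs is attained by a geodesic of length $c_R$.

Parametrize the sweep-out of Lemma \ref{lem;sweep} with constant speed. Together with \eqref{eq;avoid}, this gives $c_R\le m_R-\ep_0$.

Maps of non-zero degree are onto, so every sweep-out contains a path through some point $z=-\lmd(s^-+s^+)$ with $\lmd>0$. The Euclidean length of that path is at least
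$$\langle Rs^--z,s^-\rangle+\langle Rs^+-z,s^+\rangle\ge2R.$$
So $c_R\ge2\sqrt{2h}\,R$. By \eqref{eq;avoid} and the Maupertuis principle, the geodesic is a reparametrized solution $x_R:[-T_R^-,T_R^+]\to\{|x|>r_1\}$ with energy $h$ and
\begin{equation}\label{eq;lower}
\int|\dot x_R|^2dt=\ell_h(x_R)\ge2\sqrt{2h}\,R.
\end{equation}
Since $|x_R|^2$ is strictly convex, the radius has an interior minimum $\rho_R$, which we place at $t=0$.

We claim that $\rho_R$ stays bounded as $R\to\infty$. Otherwise, along a sequence, \eqref{eq;straight} gives $\dot x_R=v+o(1)$ uniformly in $t$, with $|v|=\sqrt{2h}$. Then $R|s^+-s^-|=(\sqrt{2h}+o(1))(T_R^-+T_R^+)$, and
$$\int|\dot x_R|^2dt=(\sqrt{2h}+o(1))\,R\,|s^+-s^-|.$$
This contradicts \eqref{eq;lower}, because $|s^+-s^-|<2$.

Since also $\rho_R>r_1$, the data $(x_R(0),\dot x_R(0))$ converge along a sequence. By Lemma \ref{lem;peri}, the limit data generate a bi-hyperbolic solution $x$ with energy $h$. The speeds $|\dot x_R|$ are uniformly bounded, so $T_R^\pm\to\infty$. Apply \eqref{eq;tail} to $x_R$ with $t_2=T_R^\pm$ and pass to the limit. This gives
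$$\Big|\frac{x(\pm t)}{|x(\pm t)|}-s^\pm\Big|\le Ct^{-\al/2}\qquad(t>0),$$
so the directions of $x$ are $s^\pm$.
\end{proof}

\section{Excluding collisions from local minimizers}\label{sec;coll}

Here we prove part (a) of Theorems \ref{thm;Nbody} and \ref{thm;Q1}. The scheme of blow-up followed by an averaged variation is that of \cite{Mc02,C02,FT04}. The new ingredient is the next lemma. Its proof uses the Hahn--Banach theorem where the Euclidean proofs use potential theory or series expansions.

\begin{lem}\label{lem;average}
Let $\|\cdot\|$ be any norm on $\rr^d$, $d\ge2$, with unit ball $B$. For every $s$ with $\|s\|=1$,
$$S:=\frac1{|B|}\int_B\int_0^\infty t^{\al/2}\big(\|ts+\sg\|^{-\al}-t^{-\al}\big)\,dt\,d\sg<0.$$
\end{lem}

\begin{proof}
Put $a=\al/2\in(0,1)$ and $b=1+a$. The integral converges absolutely: for $t\le2$ because $\al<d$, and for $t\ge2$ because the integrand is $O(t^{-1-a})$. Since $B=-B$, we may integrate over $t\in\rr$ and divide by two. Writing $y^{-\al}=\al\int_y^\infty r^{-\al-1}dr$, we get
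$$2S=\al\int_0^\infty r^{-\al-1}\Big(T(r)-\frac{2r^b}b\Big)dr,\qquad T(r)=\frac1{|B|}\iint_{\|\sg\|\le1,\ \|ts+\sg\|\le r}|t|^a\,dt\,d\sg.$$

For $|z|\le1$, the function $(1+z)^b+(1-z)^b$ is a power series in $z^2$ with non-negative coefficients. So it is at most $2+(2^b-2)z^2\le2+2az^2$. Consequently
\begin{equation}\label{eq;interval}
\int_{|t-u|\le R}|t|^a\,dt\le\frac{2R^b}b\Big(1+a\frac{u^2}{R^2}\Big)\qquad(|u|\le R).
\end{equation}

Choose a linear form $l$ with $l(s)=1$ and $|l|\le\|\cdot\|$. For $r\ge1$, fix $\sg\in B$. The admissible $t$ satisfy $|t+l(\sg)|\le r$, and $|l(\sg)|\le1$. So \eqref{eq;interval} gives
$$T(r)\le\frac{2r^b}b(1+ar^{-2}).$$
For $r<1$, use $y=ts+\sg\in rB$ as variable in place of $\sg$. The admissible $t$ satisfy $|t-l(y)|\le1$, and $|l(y)|\le r$. So
$$T(r)\le\frac{2r^d}b(1+ar^2)\le\frac{2r^2}b(1+ar^2).$$
Inserting both bounds, we obtain
$$\frac b\al\,S\le\frac1{2-2a}+\frac a{4-2a}-\frac1{1-a}+\frac a{1+a}\le\frac{3a}2-\frac1{2(1-a)}.$$
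This is negative, because $3a(1-a)\le3/4$.
\end{proof}

Versions of the next lemma are in \cite{FT04,BFT08}. We include a proof that uses only homogeneity.

\begin{lem}\label{lem;blow}
Let $E$ be a Euclidean space, and let $U:E\to(0,\infty]$ be continuous and homogeneous of degree $-\al$. Let $Q(t,y)$ and $\nabla_yQ(t,y)$ be continuous near $(0,0)$. Suppose that, on an interval around $t=0$, the path $y$ is a local minimizer of $\A(y)+\int Q(t,y)\,dt$ with $y(0)=0$. Then there are $\xi^\pm\in E$ with $U(\xi^\pm)<\infty$ such that the path
$$\bar y(\pm t)=t^\bt\xi^\pm\qquad(t\ge0)$$
satisfies $\ey|\dot{\bar y}|^2=U(\bar y)$ and minimizes $\A$ under all compactly supported $H^1$ perturbations.
\end{lem}

\begin{proof}
Write $r=|y|$, $F=\nabla_yQ(t,y)$, $e=\ey|\dot y|^2-U(y)$ and $J=\langle y,\dot y\rangle$. For a test function $\varphi$, the functional is differentiable along the variations $y(t+\ep\varphi(t))$ and $(1+\ep\varphi)y$, even in the presence of collisions. They give, in the sense of distributions,
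$$\dot e=\langle F,\dot y\rangle,\qquad\dot J=|\dot y|^2-\al U+\langle F,y\rangle.$$
So $e$ is bounded, $J$ is absolutely continuous, and
\begin{equation}\label{eq;virial}
\dot J=\kp|\dot y|^2+O(1)=2\kp U+O(1).
\end{equation}

The $C^1$ function $r^2$ has a minimum at $0$, so $J(0)=0$. Consider small $t>0$; negative times are treated in the same way. By \eqref{eq;virial}, $\dot J\ge cr^{-\al}$. Hence $J>0$ and $r>0$. Multiplying by $J=r\dot r$ and integrating gives $V:=r^{-\kp}J\ge c'>0$. Since $\frac d{dt}r^{1/\bt}=V/\bt$, we get $r\ge c''t^\bt$. With $s=y/r$, \eqref{eq;virial} yields
$$\dot V=\kp r^{1/\bt}|\dot s|^2+O(r^{-\kp}).$$
The error is integrable, because $\kp\bt<1$. Therefore $V$ has a finite positive limit $V_+$ at $0^+$, and
$$r\sim(V_+t/\bt)^\bt,\qquad\int_0t|\dot s|^2dt<\infty,\qquad\int_0^t|\dot y|^2=O(t^{\kp\bt}).$$

Put $y_\lmd(t)=\lmd^{-\bt}y(\lmd t)$, and let $\lmd\to0$ along a sequence for which $s(\pm\lmd)$ converge. The convergence of $V$ and the second estimate show that $y_\lmd$ converges in $H^1_{loc}(\rr\setminus\{0\})$ to a path $\bar y$ of the stated form. Since $\kp\bt=2\bt-1$, the third estimate improves this to convergence in $H^1_{loc}(\rr)$. The energy of $y_\lmd$ is $O(\lmd^{\al\bt})$. So $U(\bar y)=\ey|\dot{\bar y}|^2$, and in particular $U(\xi^\pm)<\infty$.

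Let $\psi\in H^1$ be supported in $[-T,T]$. Let $\chi$ be a cut-off supported in $[-2T,2T]$ and equal to $1$ on $[-T,T]$. Set $z_\lmd=y_\lmd+\chi(\bar y-y_\lmd)+\psi$. In the original scale this is a perturbation of $y$ tending to $0$ in $H^1$. It changes $\int Q$ by $O(\lmd^{1+\bt})$, whereas $\A$ scales by $\lmd^{\kp\bt}$. Hence, on $[-2T,2T]$,
$$\A(y_\lmd)\le\A(z_\lmd)+o(1).$$
Now $z_\lmd=\bar y+\psi$ on $[-T,T]$, and $U(\bar y)$ is finite elsewhere. So the right side tends to $\A(\bar y+\psi)$. Fatou's lemma gives $\A(\bar y)\le\A(\bar y+\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm;Nbody}(a)]
Suppose a local minimizer has a collision at an interior time, say $t=0$. Let $K$ be the set of all bodies at one collision point. Let $y$ be their configuration relative to their centre of mass. We vary $y$ alone and apply Lemma \ref{lem;blow}, with $U$ the potential internal to $K$ and $Q$ the interaction of $K$ with the other bodies. This produces a minimizing path $\bar y$ with collision-free $\xi^\pm$.

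Fix $i\in K$ and a test function $\varphi$ equal to $1$ on $[-1,1]$. For $\sg\in B$, displace the $i$-th body of $\bar y$ by $\ep\varphi(t)\sg$, and then recentre the configuration. The kinetic integral changes by $O(\ep)$, and so does the potential integral over $|t|\ge1$.

On $[-1,1]$, the potential integral changes by a sum over $j\in K\setminus\{i\}$ and the two signs. With $\zeta=\xi_i^\pm-\xi_j^\pm\ne0$ and $s=\zeta/\|\zeta\|$, the substitution $t^\bt\|\zeta\|=\ep u$ turns the corresponding term into
$$\frac{m_im_j\,\ep^\kp}{\bt\|\zeta\|^{1/\bt}}\int_0^{\|\zeta\|/\ep}u^{\al/2}\big(\|us+\sg\|^{-\al}-u^{-\al}\big)\,du.$$
By Lemma \ref{lem;average}, the mean change of the action over $\sg\in B$ is $-c\,\ep^\kp+o(\ep^\kp)+O(\ep)$, with $c>0$. Since $\kp<1$, some $\sg$ lowers the action when $\ep$ is small. This contradicts the minimality of $\bar y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm;Q1}(a)]
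For a path $x=\vr^{1/\kp}\sg$, the number $\E_\kp(\vr,\sg)/\kp$ equals $\ell_0(x)$ minus the $\ell_0$-length of the two radial segments that join its ends to the origin.

Let $\al>\al_0$, so that every pair is $\kp$-short. If a local minimizer had a collision, Lemma \ref{lem;blow} with $Q=0$ would give a minimizing path $\bar y$. By shortness, some arc of $\bar y$ containing the collision can be replaced by a zero energy path of strictly smaller action. This delays the rest of $\bar y$ by some time $\tau\in\rr$. We remove the delay by traversing $\bar y|_{[T,2T]}$ in time $T-\tau$ through a linear change of parameter. The kinetic and potential integrals of this arc are equal, so the cost is $O(T^{-2})\A(\bar y;T,2T)$, which tends to $0$ as $T\to\infty$. This contradicts the minimality of $\bar y$.

Let $\al\le\al_0$, so that $\kp_0\le\kp<1$. Shortness is an open condition in $(k,p,q)$, and $\bs\times\bs$ is compact. Hence some pair $(p,q)$ is not $\kp$-short. Then the radial path from $p$ through $0$ to $q$ is no longer, for $\ell_0$, than any path from $p$ to $q$ that avoids $0$. The same holds for paths through $0$, since they can be diverted along $\{|x|=\ep\}$ at a cost $O(\ep^\kp)$. With its zero energy parametrization, the radial path therefore minimizes $\A$, and it has a collision.
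\end{proof}

\section{Potentials with forbidden scattering directions}

\begin{proof}[Proof of Theorem \ref{thm;Q2}(c)]
The hypothesis says $\tht<\kp\pi\le\pi/2$. Put $m=\al/\kp\ge2$. Choose $\ep>0$ so small that $\psi_0=\kp(\pi-2\ep)$ satisfies
\begin{equation}\label{eq;psi0}
\tht<\psi_0<\pi/2,\qquad m\tan^2\psi_0\ge4.
\end{equation}
This is possible. For $\al\le4/3$ we have $\kp\pi\ge\pi/3$, and for $4/3<\al\le3/2$ we have $m>4$ and $\kp\pi\ge\pi/4$.

Fix $e\in\bs$. Let $O$ be the open cap of radius $\ep$ about $e$, and let $O'$ be the closed cap of radius $2\ep<\pi/2$. Set $U(s)=f(\langle s,e\rangle)$, where $f$ is smooth and non-increasing, with $U=\mu$ on $O$ and $U=1$ outside $O'$.

Suppose $x=rs$ is bi-hyperbolic with $s^\pm\in O$. By Lemma \ref{lem;mono}, $G$ is at most the larger of its limits at $\pm\infty$. Since $G\le w(s)^2$, this gives $G\le w_{\min}^2$, and hence
\begin{equation}\label{eq;Plower}
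P\ge w_{\max}\cos\tht\quad\text{whenever }s\notin O'.
\end{equation}

With $z=\langle s,e\rangle$, we have
$$\langle\ddot x,e\rangle=r^{-\al-1}\big(f'(z)(1-z^2)-\al f(z)z\big),$$
which is negative for $s\in O'$. A positive function on $\rr$ cannot be strictly concave, so $s$ must leave $O'$. On a maximal time interval where $s\notin O'$, the motion solves the isotropic problem $U=|x|^{-\al}$ with non-zero angular momentum. Thus $s$ moves monotonically along a great circle from $\partial O'$ back to $\partial O'$, through an angle of at least $2\pi-4\ep$.

Extend this arc to an entire solution of the isotropic problem. Let $\psi$ be $\kp$ times the polar angle measured from its pericentre. The angular momentum $r^\kp P$ is constant, so $P$ is even in $\psi$ and decreasing in $|\psi|$. Our arc has $\psi$-length at least $2\psi_0$. So \eqref{eq;Plower} implies
\begin{equation}\label{eq;need}
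P(\psi_0)\ge w_{\max}\cos\tht.
\end{equation}

Let $P_1$ and $H_1$ be the values of $P$ and $H$ at $\psi=0$. Then $2H_1=P_1^2-w_{\max}^2>0$ and $H=H_1(P_1/P)^m$. Also $dP/d\psi=-V$, so Lemma \ref{lem;mono} gives $d^2P/d\psi^2+P=-mH/P$. By variation of constants,
$$P(\psi)=P_1\cos\psi-\frac{mH_1}{P_1}\int_0^\psi\sin(\psi-u)\Big(\frac{P_1}{P(u)}\Big)^{m+1}du.$$
In particular $0<P(u)\le P_1\cos u$ on $[0,\psi_0]$. We have $m+1\ge3$, $H_1/P_1\ge(P_1-w_{\max})/2$, and
$$\int_0^{\psi_0}\frac{\sin(\psi_0-u)}{\cos^3u}\,du=\ey\cos\psi_0\tan^2\psi_0.$$
Together with \eqref{eq;psi0}, these give
$$P(\psi_0)\le\cos\psi_0\Big(P_1-\frac{m\tan^2\psi_0}4(P_1-w_{\max})\Big)\le w_{\max}\cos\psi_0<w_{\max}\cos\tht.$$
This contradicts \eqref{eq;need}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR89} A.~Bahri and P.~H. Rabinowitz. A minimax method for a class of Hamiltonian systems with singular potentials. \emph{J. Funct. Anal.} 82, 1989.

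\bibitem{BFT08} V.~Barutello, D.~L. Ferrario and S.~Terracini. On the singularities of generalized solutions to $n$-body-type problems. \emph{Int. Math. Res. Not.}, 2008.

\bibitem{BTV13} V.~Barutello, S.~Terracini and G.~Verzini. Entire minimal parabolic trajectories: the planar anisotropic Kepler problem. \emph{Arch. Ration. Mech. Anal.} 207, 2013.

\bibitem{BTV14} V.~Barutello, S.~Terracini and G.~Verzini. Entire parabolic trajectories as minimal phase transitions. \emph{Calc. Var. Partial Differential Equations} 49, 2014.

\bibitem{BBD18} A.~Boscaggin, A.~Bottois and W.~Dambrosio. The spatial $N$-centre problem: scattering at positive energies. \emph{Calc. Var. Partial Differential Equations} 57, 2018.

\bibitem{C02} A.~Chenciner. Action minimizing solutions of the Newtonian $n$-body problem: from homology to symmetry. \emph{Proc. ICM Beijing}, Vol. III, 2002.

\bibitem{DG88} M.~Degiovanni and F.~Giannoni. Dynamical systems with Newtonian type potentials. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 15, 1988.

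\bibitem{DMMY20} N.~Duignan, R.~Moeckel, R.~Montgomery and G.~Yu. Chazy-type asymptotics and hyperbolic scattering for the $n$-body problem. \emph{Arch. Ration. Mech. Anal.} 238, 2020.

\bibitem{FT00} P.~Felmer and K.~Tanaka. Hyperbolic-like solutions for singular Hamiltonian systems. \emph{NoDEA} 7, 2000.

\bibitem{FT04} D.~L. Ferrario and S.~Terracini. On the existence of collisionless equivariant minimizers for the classical $n$-body problem. \emph{Invent. Math.} 155, 2004.

\bibitem{LY26} J.~Lie and G.~Yu. Hyperbolic scattering in the planar $n$-body problem with homogeneous strong force potentials. arXiv:2611.02781.

\bibitem{LYZ} J.~Liu, D.~Yan and Y.~Zhou. Existence of hyperbolic motions to a class of Hamiltonians and generalized $N$-body system via a geometric approach. arXiv:2112.07450.

\bibitem{MV20} E.~Maderna and A.~Venturelli. Viscosity solutions and hyperbolic motions: a new PDE method for the $N$-body problem. \emph{Ann. of Math.} 192, 2020.

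\bibitem{Mc02} C.~Marchal. How the method of minimization of action avoids singularities. \emph{Celestial Mech. Dynam. Astronom.} 83, 2002.

\bibitem{Mont18} R.~Montgomery. Metric cones, $N$-body collisions, and Marchal's lemma. arXiv:1804.03059.

\bibitem{PT24} D.~Polimeni and S.~Terracini. On the existence of minimal expansive solutions to the $N$-body problem. \emph{Invent. Math.} 238, 2024.

\bibitem{Yu24} G.~Yu. Hyperbolic motions in the $N$-body problem with homogeneous potentials. arXiv:2405.17783.

\bibitem{Yu25} G.~Yu. Positive energy solutions in the anisotropic Kepler problem with homogeneous potential. arXiv:2507.10031.

\end{thebibliography}

\end{document}
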